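# An exact criterion for the chi-squared limit in generalized rescaled Pólya urns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aletti and Crimaldi proved a chi-squared limit for Pearson's statistic in the generalized rescaled Pólya urn, for two families of power-law parameters. We give a necessary and sufficient condition that holds for arbitrary parameter sequences, and more generally for every linear reinforcement rule with nonnegative weights. Apart from a condition on the initial bias, a chi-squared limit exists exactly when the largest correlation between one draw and the total count tends to zero. We also determine the error of the normal approximation of the counts up to constant factors, except for two equiprobable colours, and we obtain the full phase diagram for power-law parameters.

## 1. Introduction

The generalized rescaled Pólya urn of [1] has $k\ge2$ colours and parameters $b_0\in(0,\infty)^k$, $B_0\in[0,\infty)^k$, $\alpha_n>0$ and $\beta_n\ge0$. At time $n$ its composition is $b_0+B_n$, with total mass $r_n$. The next colour, written as a basis vector $\xi_{n+1}$, is drawn with probabilities $\psi_n=(b_0+B_n)/r_n$. Then
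$$B_{n+1}=\beta_nB_n+\alpha_{n+1}\xi_{n+1}.$$
Put $p=b_0/\|b_0\|_1$, $\epsilon_n=\|b_0\|_1(1-\beta_n)/r_{n+1}$ and $\delta_n=\alpha_{n+1}/r_{n+1}$. Then $0<\delta_n\le1-\epsilon_n$ and
$$\psi_{n+1}-p=(1-\epsilon_n)(\psi_n-p)+\delta_n(\xi_{n+1}-\psi_n).\tag{1}$$
Let $O=\sum_{n\le N}\xi_n$ and $d=k-1$. Pearson's statistic is
$$X_N^2=\sum_{i=1}^k\frac{(O_i-Np_i)^2}{Np_i}.$$

### Previous results

The main theorem of Aletti and Crimaldi [1, Theorem 4.1] takes $\epsilon_n=(n+1)^{-\epsilon}$. It gives $O/N\to p$ almost surely and $X_N^2/\lambda_N\Rightarrow\chi_d^2$, with explicit $\lambda_N$, in two cases:

- $\delta_n=c\epsilon_n$ with $0<\epsilon\le1$;
- $\delta_n\sim cn^{-\delta}$ with $\epsilon/2<\delta<\epsilon<1$.

It gives neither a converse nor a rate of convergence. The same authors treated constant $\alpha_n$ and constant $\beta_n<1$ in [2].

Two other special cases are known under different names. When $\beta_n=0$, the draws form a freezing Markov chain, studied by Engländer and Volkov [3] and by Bouguet and Cloez [4]. Step-reinforced random walks with regularly varying memory correspond to $\epsilon_n\sim a/n$ and $\delta_n\sim c/n$, and their transition at $a=1/2$ is known; see Majumdar and Maulik [5]. For uniform memory, Hu [6] proved Berry–Esseen upper bounds.

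The closest general result I know is due to Igelbrink and Wakolbinger [7, Theorem 3.1]. It gives sufficient conditions for asymptotic normality in randomly coloured random partitions. In the notation of Section 2, these are $K_3=o(\sigma^3)$, $K_4=o(\sigma^4)$ and a covariance inequality. They also bound the error for smooth test functions.

### What is new

To my knowledge, the following results are new.

1. Theorem 1 characterizes the chi-squared limit using only first and second moments. It requires no regularity of the parameters. Necessity holds for each fixed $p$ and for every possible normalization.
2. Theorem 2 gives matching upper and lower Berry–Esseen bounds, with constants independent of the reinforcement rule.
3. Theorem 3 classifies all power-law exponents. It includes the special cases above and adds, in particular, the region $0<\delta\le\epsilon/2$ with $\epsilon<1$, and the whole line $\epsilon=1$.

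## 2. Results

Fix a probability vector $p$ with positive entries and a probability vector $q\ne p$. A *linearly reinforced sample* is a sequence of random basis vectors $\xi_1,\dots,\xi_N$ with
$$E[\xi_n\mid\xi_1,\dots,\xi_{n-1}]=A_{n0}\,q+\sum_{j=1}^{n-1}A_{nj}\xi_j+\Big(1-\sum_{j=0}^{n-1}A_{nj}\Big)p,\tag{2}$$
where the $A_{nj}\ge0$ are deterministic and $\sum_jA_{nj}\le1$.

Every generalized rescaled Pólya urn has this form, with $A_{n+1,j}=\alpha_j\beta_j\cdots\beta_{n-1}/r_n$ for $1\le j\le n$. If $\psi_0=p$, take $A_{n0}=0$ and any $q\neq p$. Otherwise take $q=B_0/\|B_0\|_1$ and $A_{n+1,0}=\|B_0\|_1\beta_0\cdots\beta_{n-1}/r_n$.

We use the usual genealogical construction (compare [6, 7, 8]). Independently, each $n\in\{1,\dots,N\}$ chooses the parent $j\in\{0,\dots,n-1\}$ with probability $A_{nj}$, and otherwise has no parent. This defines a forest $\hat F$ on $\{0,\dots,N\}$. Deleting the vertex $0$ gives a forest $F$. Call a tree of $F$ *special* if its root was a child of $0$. Colour the trees of $F$ independently, using $q$ for special trees and $p$ for the others. The colours of $1,\dots,N$ then satisfy (2).

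Write $\tau_x$ for the tree of $F$ containing $x$, and $I$ for the total size of the special trees. Define
$$m_x=E|\tau_x|,\qquad K_r=E\sum_{\tau\in F}|\tau|^r,\qquad \sigma^2=K_2=\sum_xm_x,$$
$$\rho=\frac{\max_xm_x}{\sigma},\qquad L=\frac{K_3}{\sigma^3},\qquad \kappa=\frac{EI}{\sigma}.$$

The number $\kappa$ measures the bias, since $E(O-Np)=\kappa\sigma(q-p)$. The numbers $\sigma,\rho,L$ do not depend on the $A_{n0}$. When all $A_{n0}=0$, we have
$$\operatorname{Cov}(\xi_x,\xi_y)=P(y\in\tau_x)\,\Gamma,\qquad \Gamma=\operatorname{diag}(p)-pp^\top .\tag{3}$$
In that case $\operatorname{Cov}O=\sigma^2\Gamma$ and, for any colour $i$,
$$\rho=\max_{n\le N}\operatorname{Corr}(\xi_{n,i},O_i).$$
For the urn, Section 6 computes $\sigma$, $\rho$ and $\kappa$ in $O(N)$ operations.

Fix a linear map $T$ from $\{x:\sum_i x_i=0\}$ onto $\mathbb R^d$ with $|Tx|^2=\sum_i x_i^2/p_i$. Put $S=T(O-Np)$, so that $X_N^2=|S|^2/N$. Let $G$ be standard normal in $\mathbb R^d$.

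**Theorem 1.** *Consider linearly reinforced samples with $p,q$ fixed and $N\to\infty$. The coefficients may depend on $N$. The following are equivalent.*

- *(i) There are $\lambda_N>0$ with $X_N^2/\lambda_N\Rightarrow\chi^2_d$.*
- *(ii) $S/\sigma\Rightarrow G$.*
- *(iii) $\rho\to0$ and $\kappa\to0$.*

*When they hold, necessarily $\lambda_N\sim\sigma^2/N$.*

Define
$$\Delta=\sup_Q|P(S/\sigma\in Q)-P(G\in Q)|,$$
where $Q$ ranges over convex Borel sets. Since balls are convex, $\Delta$ bounds the Kolmogorov distance between $NX_N^2/\sigma^2$ and $\chi_d^2$.

**Theorem 2.** *For every linearly reinforced sample,*
$$\max\{\rho^3,\sigma/N\}\le L\le3\rho,\qquad \Delta\le C_p\,(L+\kappa).$$
*If $p\ne(\frac12,\frac12)$, then also*
$$\Delta\ge C_{p,q}^{-1}\min\{1,L+\kappa\}.$$
*The constants depend only on the indicated vectors.*

The lower bound concerns the vector of counts. I do not claim it for the scalar statistic $X_N^2$.

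**Theorem 3.** *Consider an urn with $\epsilon_n\sim an^{-\epsilon}$ and $\delta_n\sim cn^{-\delta}$, where $a,c>0$ and $\epsilon,\delta\ge0$. If $\epsilon=1$, assume also that $\sum_{n\ge1}|\epsilon_n-a/n|<\infty$.*

*(a) If $\epsilon<1$, then $X_N^2/\lambda_N\Rightarrow\chi_d^2$ for every $\delta\ge0$, with*
$$\lambda_N=\frac1{1+\eta}\cdot\frac{(2-\epsilon_N)(\epsilon_N+\delta_N)^2}{\epsilon_N\,[\epsilon_N(2-\epsilon_N)+\delta_N^2]},\qquad \eta=\min\{\epsilon,\,2(\epsilon-\delta)_+\}.$$
*Moreover $\Delta=O(N^{-(1-\eta)/2})$, and this order is exact if $p\ne(\frac12,\frac12)$.*

*(b) If $\epsilon=1$, then $X_N^2/\lambda_N\Rightarrow\chi_d^2$ in the following cases.*

| Parameters | $\lambda_N$ |
|---|---|
| $\frac12<\delta<1,\ a>\delta-\frac12$ | $\dfrac{2c^2N^{2-2\delta}}{(2a+1-2\delta)(a+2-2\delta)(3-2\delta)}$ |
| $\delta=1,\ a>\frac12$ | $1+\dfrac{2c}a+\dfrac{2c^2}{a(2a-1)}$ |
| $\delta>1,\ a>\frac12$ | $1$ |
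| $\frac12<\delta\le1,\ a=\delta-\frac12$ | $\dfrac{c^2}{(1-a)^2}N^{1-2a}\log N$ |

*(c) In every other case, no normalization gives a $\chi_d^2$ limit.*

*(d) If $\epsilon<1$, or if $\epsilon=1$ and $\delta>\frac12$, then $O/N\to p$ almost surely. Otherwise this convergence fails even in probability.*

The formula of [1] does not extend to $\delta\le\epsilon/2$. For example, when $\delta<\epsilon/2$, part (a) gives $\lambda_N\sim2N^\epsilon/(a(1+\epsilon))$, which depends on neither $c$ nor $\delta$.

## 3. Inequalities for the forest

Lemmas 1–3 hold for any finite forest in which each vertex independently chooses at most one smaller vertex as its parent. They therefore apply to both $F$ and $\hat F$. The arguments adapt ideas from percolation and the Ising model: disjoint occurrence [9], tree-graph inequalities [10], Newman's Gaussian inequality [11], and tree splitting as in [12].

A vertex counts as its own ancestor. If $x$ and $y$ lie in one tree, $x\wedge y$ denotes their largest common ancestor. A tuple of vertices, with repetitions allowed, is *connected* if it lies in one tree. Its *skeleton* is the set of edges on the paths from its entries to their largest common ancestor. Put
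$$V=\sum_\tau|\tau|^2,\qquad U=\sum_\tau|\tau|^3,\qquad \nu_w=\sum_{x,y}P(x\wedge y=w).$$
Thus $\sum_w\nu_w=\sigma^2$, and $K_r$ is the expected number of connected $r$-tuples.

Suppose an event is a disjoint union of events of the form "the edge set $t$ is present". We call these sets $t$ its *witnesses*. We use two kinds of such events.

- A given tuple is connected, possibly with its largest common ancestor in a given set. The witness is the skeleton.
- A given vertex has an ancestor in a given set, possibly with the first such ancestor specified. The witness is the path to the first such ancestor.

We need two elementary facts.

**(D)** *The probability that events $E_1,\dots,E_r$ occur with pairwise disjoint witnesses is at most $\prod_i P(E_i)$.*

Indeed, fix disjoint witnesses $t_1,\dots,t_r$. If two of them contain edges from the same vertex to different parents, they cannot both be present. Otherwise they are present independently. Now sum over the witnesses.

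**(P)** *In a connected tuple, choose two entries $x,y$ with $x\wedge y$ maximal. Their skeleton shares no edge with the ancestral line of $x\wedge y$, or with the ancestral line of any other entry.*

Indeed, each edge of this skeleton leads from an ancestor $z>x\wedge y$ of $x$ or $y$ to the parent of $z$. By maximality, no other entry has $z$ as an ancestor.

Iterating (P) gives the following *pairing property*. If every tree contains an even number of entries of a tuple, then the entries can be split into connected pairs with pairwise disjoint skeleta.

**Lemma 1.** $\operatorname{Var}V\le\sqrt{10}\,\sigma K_3$ *and* $E[UV]\le11\sigma^2K_3$.

*Proof.* By (D),
$$E\sum_{\tau\ne\tau'}|\tau|^r|\tau'|^s\le K_rK_s.$$
Hence $\operatorname{Var}V\le K_4$, as in [7], and $E[UV]\le K_5+\sigma^2K_3$.

By (P), a connected 5-tuple splits, in at least one of ten ways, into a pair and a triple with disjoint skeleta. So $K_5\le10\sigma^2K_3$ by (D). Finally, $K_4^2\le K_3K_5$ by Cauchy–Schwarz. ∎

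Given $\Theta>0$, call a vertex $w$ *light* if $m_w\le\Theta$, and *heavy* otherwise. A *light pair* is an ordered connected pair $(x,y)$ with $x\wedge y$ light. The expected number of light pairs is
$$\nu(\Theta)=\sum_{w\text{ light}}\nu_w.$$

**Lemma 2.** $\displaystyle E\sum_{\text{light pairs }(x,y)}|\tau_x|\le3\Theta\sigma^2.$

*Proof.* We first show that, for every vertex $w$,
$$\sum_yP\big((w,y)\text{ is a light pair}\big)\le\Theta.\tag{4}$$
If $(w,y)$ is a light pair, let $w'$ be the first light ancestor of $w$. Then $w'\ge w\wedge y$, so the path from $w$ to $w'$ is disjoint from the skeleton of $(w',y)$. By (D), the sum in (4) is at most
$$\sum_{w'\text{ light}}P(w'\text{ is the first light ancestor of }w)\,m_{w'}\le\Theta.$$

Now count connected triples $(x,y,z)$ in which $(x,y)$ is a light pair. Two of the three pairwise common ancestors coincide, and the third is at least as large.

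If $w=x\wedge y$ is maximal, the skeleta of $(x,y)$ and $(w,z)$ are disjoint by (P). By (D), these triples contribute at most $\sum_{w\text{ light}}\nu_wm_w\le\Theta\sigma^2$.

If $w=x\wedge z>x\wedge y$, then $(w,y)$ is a light pair, and its skeleton is disjoint from that of $(x,z)$. By (D) and (4), these triples contribute at most $\sum_w\nu_w\Theta=\Theta\sigma^2$. The case $y\wedge z>x\wedge y$ is symmetric. ∎

The next lemma is the main tool for necessity. It says that heavy vertices contribute only a linear term to the logarithm of the Laplace transform.

**Lemma 3.** *For $t\ge0$ and $\Theta>0$,*
$$E\prod_\tau\cosh(t|\tau|)\le\exp\Big(\frac{t\sigma^2}{\Theta}+\frac{t^2\nu(\Theta)}2\Big).\tag{5}$$
*Moreover,*
$$E\prod_\tau\cosh(t|\tau|)\le e^{t^2\sigma^2/2},\qquad EV^2\le3\sigma^4.\tag{6}$$

*Proof.* Let $f(x)$ be the probability that $x$ has a heavy ancestor, and put $\mu=\sum_xf(x)$. We first bound $\mu$.

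Fix a path from $x$ to an ancestor $y$. Conditioning on its presence amounts to resetting the parents of its vertices other than $y$. This can only enlarge the tree of $y$. Indeed, a vertex whose line meets the path becomes connected to $y$, while the line of $y$ and all lines avoiding the path are unchanged. So the conditional mean of $|\tau_x|$ is at least $m_y$. Applying this to the path to the first heavy ancestor gives $m_x\ge\Theta f(x)$. Hence $\mu\le\sigma^2/\Theta$.

Give the trees independent fair signs $s_\tau$, and put $R=\sum_\tau s_\tau|\tau|$. Then $Ee^{tR}$ is the left side of (5). Also, $ER^r$ is the expected number of $r$-tuples with an even number of entries in each tree.

Apply the pairing property to such a tuple. Whenever a pair has a heavy largest common ancestor, replace its skeleton by the two paths from its entries to their first heavy ancestors. These paths lie in the two branches of the skeleton, so they are edge-disjoint. We obtain a partition of the entries into light pairs and singletons having a heavy ancestor, all with disjoint witnesses. By (D),
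$$ER^r\le\sum_{j}\binom r{2j}(2j-1)!!\;\nu(\Theta)^j\mu^{r-2j}=E\big(\mu+\sqrt{\nu(\Theta)}\,G_1\big)^r,$$
where $G_1$ is standard normal. Summing the exponential series proves (5).

For $\Theta=\max_x m_x$ we have $\mu=0$ and $\nu(\Theta)=\sigma^2$. This gives the first bound in (6), and also $ER^4\le3\sigma^4$. Since $V$ is the conditional mean of $R^2$ given the forest, $EV^2\le ER^4$. ∎

We now return to the pair $F,\hat F$. Let $V'$ be the sum of $|\tau|^2$ over the non-special trees of $F$, and put $V^+=V'+I^2$. Then $V'\le V\le V^+$.

**Lemma 4.** $EV^+\le(1+\kappa^2)\sigma^2$ *and* $E[IV^+]\le3\kappa(1+\kappa^2)\sigma^3$.

*Proof.* The variable $V^+$ counts the pairs $x,y\ge1$ that are connected in $\hat F$. Such a pair is either connected in $F$ or has edge-disjoint paths to $0$. So (D) gives $EV^+\le\sigma^2+(EI)^2$.

The variable $IV^+$ counts the triples $z,x,y\ge1$ for which $(0,z)$ and $(x,y)$ are connected in $\hat F$. Apply the pairing property and (D) to $(0,z,x,y)$. Each of the three pairings contributes at most $EI\cdot EV^+$. ∎

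## 4. Proof of Theorem 2

Put $M=(\min_i p_i)^{-1/2}$. Every basis vector $\xi$ satisfies $|T(\xi-p)|\le M$. If $\xi$ has law $p$, then $Y=T(\xi-p)$ has mean zero and identity covariance. The forest construction gives
$$S=\sum_{\tau\text{ non-special}}|\tau|Y_\tau+D,\qquad |D|\le MI,\qquad E[D\mid\hat F]=I\,T(q-p).\tag{7}$$
Given $\hat F$ and $D$, the $Y_\tau$ are independent copies of $Y$.

### Bounds on $L$

Lemma 2 with $\Theta=\max_x m_x$ gives $L\le3\rho$. Jensen's inequality gives $K_3\ge E|\tau_x|^3\ge m_x^3$. Cauchy–Schwarz gives $K_3\ge K_2^2/K_1=\sigma^4/N$.

### Upper bound

We condition on the forest and expand in the random variance, as Hu [6] does for uniform memory. We use the following theorem of Raič [13]. If $X_j$ are independent centred vectors in $\mathbb R^d$ whose covariances sum to the identity, then for every convex Borel set $Q$,
$$\Big|P\Big(\sum_j X_j\in Q\Big)-P(G\in Q)\Big|\le(42d^{1/4}+16)\sum_j E|X_j|^3.$$

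Let $W=V/\sigma^2-1$. Then $EW=0$, and $EW^2\le\sqrt{10}\,L$ by Lemma 1. The event $\mathcal E=\{|W|\le\frac12,\ I\le\sigma/2\}$ satisfies
$$P(\mathcal E^c)\le4\sqrt{10}\,L+2\kappa.$$
On $\mathcal E$ we have $V'/\sigma^2\in[\frac14,\frac32]$ and $0\le(V-V')/\sigma^2\le I/\sigma$.

Put $\Phi(z,v)=P(z+\sqrt v\,G\in Q)$. Differentiating the Gaussian density shows that the first and second derivatives of $\Phi$ are bounded on $\mathbb R^d\times[\frac14,\frac32]$, uniformly in $Q$. On $\mathcal E$, Raič's theorem and Taylor's formula give
$$\begin{aligned}P(S/\sigma\in Q\mid\hat F,D)&=\Phi(D/\sigma,V'/\sigma^2)+O(U/\sigma^3)\\&=\Phi(0,1)+\partial_v\Phi(0,1)\,W+O\big(W^2+I/\sigma+U/\sigma^3\big),\end{aligned}$$
with constants depending only on $p$. For the linear term,
$$|E[W1_{\mathcal E}]|=|E[W1_{\mathcal E^c}]|\le EW^2+P(\mathcal E^c).$$
Taking expectations gives $\Delta\le C_p(L+\kappa)$.

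### Lower bound

Constants now depend on $p$ and $q$. For a unit vector $u$, put
$$Z=\langle u,S\rangle/\sigma,\qquad \mu_1=\langle u,T(q-p)\rangle,\qquad \mu_3=E\langle u,Y\rangle^3.$$
The Kolmogorov distance from $Z$ to a standard normal variable is at most $\Delta$.

Define $Z^\circ$ like $Z$, after recolouring the special trees independently with law $p$. Then
$$|Z-Z^\circ|\le2MI/\sigma,\qquad E[(Z^\circ)^2\mid\hat F]=V/\sigma^2,\qquad EZ=E(Z-Z^\circ)=\mu_1\kappa.\tag{8}$$

*The case $\kappa\le1$.* We claim that for $0\le t\le1$,
$$E\sin(tZ)=t\mu_1\kappa-\tfrac16t^3\mu_3L+O(t^3\kappa+t^5L).\tag{9}$$

First, $|\sin x-\sin y-(x-y)|\le|x-y|(x^2+y^2)$. Together with (8) and Lemma 4, this gives
$$|E\sin(tZ)-E\sin(tZ^\circ)-t\mu_1\kappa|\le Ct^3E[IV^+]/\sigma^3\le C't^3\kappa.$$

Next let $\phi(x)=Ee^{ix\langle u,Y\rangle}$. Uniformly for $x\ge0$,
$$|\phi(x)-1|\le x^2/2,\qquad |\operatorname{Im}\phi(x)|\le Cx^3,\qquad \operatorname{Im}\phi(x)=-\mu_3x^3/6+O(x^5).$$
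Order the trees of $F$ and put $\phi_\tau=\phi(t|\tau|/\sigma)$. Telescoping $\prod\phi_\tau-\prod\bar\phi_\tau$ gives
$$\operatorname{Im}\prod_\tau\phi_\tau=\sum_\tau(\operatorname{Im}\phi_\tau)\prod_{\tau'<\tau}\phi_{\tau'}\prod_{\tau'>\tau}\bar\phi_{\tau'}.$$
Each double product differs from $1$ by at most $t^2V/(2\sigma^2)$. Since $\sum|\tau|^5\le UV$, we obtain
$$E[\sin(tZ^\circ)\mid F]=-\frac{\mu_3t^3U}{6\sigma^3}+O\Big(\frac{t^5UV}{\sigma^5}\Big).$$
Lemma 1 now proves (9).

Fix a smooth probability density $\omega$ with compact support in $(0,1)$. Put $\omega_j=\int t^j\omega(t)\,dt$ and $g(x)=\int\sin(tx)\omega(t)\,dt$. The function $g$ is odd and belongs to the Schwartz class. Integration by parts therefore gives $|Eg(sZ)|\le\|g'\|_1\Delta$ for all $s>0$. By (9), for $0<s\le1$,
$$\big|\omega_1s\mu_1\kappa-\tfrac16\omega_3s^3\mu_3L\big|\le C(\Delta+s^3\kappa+s^5L).\tag{10}$$

Since $p\ne(\frac12,\frac12)$, some $p_i$ differs from $\frac12$. Choose $u$ so that $\langle u,Y\rangle=(\xi_i-p_i)/\sqrt{p_i(1-p_i)}$, where $\xi_i$ here denotes the $i$th coordinate of $\xi$. Then $\mu_3\ne0$, and a small fixed $s$ in (10) gives $L\le C(\Delta+\kappa)$.

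Now choose $u$ with $\mu_1\neq0$. Inserting this bound on $L$ into (10) gives $s\kappa\le C(\Delta+s^3\kappa)$. A small fixed $s$ yields $\kappa\le C\Delta$. Thus $L+\kappa\le C\Delta$.

*The case $\kappa>1$.* Choose $u$ with $\mu_1>0$. By (8) and Lemma 4, $EZ^2\le C\kappa^2$. The truncation $\max(-r,\min(Z,r))$ has mean at most $2r\Delta$. By Cauchy–Schwarz,
$$\mu_1\kappa=EZ\le2r\Delta+C\kappa\sqrt{P(|G_1|>r)+2\Delta}.$$
Divide by $\kappa$ and take $r$ large and fixed. This bounds $\Delta$ below by a positive constant. ∎

## 5. Proof of Theorem 1

Theorem 2 shows that (iii) implies (ii). Clearly (ii) implies (i), with $\lambda_N=\sigma^2/N$.

Assume (i). It suffices to show that every subsequence has a further subsequence along which (iii) holds and $N\lambda_N/\sigma^2\to1$. The idea is that large trees contribute to the variance of a limit law but not to the Gaussian rate of its tails. A chi-squared limit forces these two quantities to agree.

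**Step 1: compactness.** Hats denote quantities of $\hat F$, in which $0$ is counted like any other vertex. Thus $\hat V=V'+(I+1)^2$, and Lemma 4 gives
$$N\le\sigma^2\le\hat\sigma^2\le4(1+\kappa^2)\sigma^2.\tag{11}$$
Let $c_1^N\ge c_2^N\ge\cdots$ be the tree sizes of $\hat F$ divided by $\hat\sigma$, padded with zeros. We have
$$m_x\le\hat m_x\le\hat\sigma Ec_1^N\le\hat\sigma.$$
Let $\pi_N$ be the probability measure on $[0,1]$ that assigns mass $\hat\nu_w/\hat\sigma^2$ to the point $\hat m_w/\hat\sigma$, for each vertex $w$.

For a unit vector $u$, put $\varphi_u(x)=Ee^{x\langle u,Y\rangle}$. By convexity, $1\le\varphi_u(x)\le\cosh(Mx)$. Using (7), $e^x\le2\cosh x$ and $\cosh^2x\le\cosh2x$, we get for $t\ge0$
$$E\big[e^{t\langle u,S\rangle/\hat\sigma}\,\big|\,\hat F\big]\le\Xi_N:=e^{Mtc_1^N}\prod_j\varphi_u(tc_j^N)\le2\prod_j\cosh(2Mtc_j^N).\tag{12}$$
By (6), the sequence $\Xi_N$ is bounded in $L^2$ for each $t$, and
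$$Ee^{t\langle u,S\rangle/\hat\sigma}\le2e^{2M^2t^2}.\tag{13}$$
Also by (6), $\hat V/\hat\sigma^2=\sum_j(c_j^N)^2$ is bounded in $L^2$.

Pass to a subsequence along which all of the following hold.

- $S/\hat\sigma\Rightarrow Z$ for some random vector $Z$. By (13), second moments converge.
- $\pi_N\Rightarrow\pi$. We put $v_0=\pi(\{0\})$.
- $\big((c_j^N)_j,\ \sum_j(c_j^N)^2\big)\Rightarrow\big((c_j)_j,\ v+\sum_jc_j^2\big)$ in the product topology.

By Skorokhod's theorem we may treat the last convergence as almost sure. The random variable $v$ is nonnegative by Fatou's lemma. Uniform integrability gives
$$Ev+E\sum_jc_j^2=1.\tag{14}$$

We have $\log\varphi_u(x)=x^2/2+O(x^3)$ on bounded intervals. Almost surely, $\sup_Nc_j^N=O(j^{-1/2})$. Dominated convergence in $j$ therefore gives
$$\prod_j\varphi_u(tc_j^N)\to e^{vt^2/2}\prod_j\varphi_u(tc_j).\tag{15}$$
The same holds with $\cosh$ in place of $\varphi_u$.

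**Step 2: $v=v_0$ almost surely.** Apply (5) to $\hat F$, with $\Theta=\theta\hat\sigma$ and with $t/\hat\sigma$ in place of $t$. By (15), Fatou's lemma and the portmanteau theorem,
$$E\Big[e^{vt^2/2}\prod_j\cosh(tc_j)\Big]\le\exp\Big(\frac t\theta+\frac{t^2}2\pi([0,\theta])\Big).$$
Since $\theta>0$ is arbitrary,
$$\log E\Big[e^{vt^2/2}\prod_j\cosh(tc_j)\Big]\le\frac{v_0t^2}2+o(t^2)\qquad(t\to\infty).\tag{16}$$
In particular $v\le v_0$ almost surely.

For the reverse inequality, fix $s>0$. By Lemma 2, the expected number of light pairs lying in trees larger than $s\hat\sigma$ is at most $3\theta\hat\sigma^2/s$. Hence
$$E\sum_j(c_j^N)^21_{\{c_j^N>s\}}\le1-\pi_N([0,\theta])+3\theta/s.$$
Let $N\to\infty$, using Fatou's lemma and $\liminf\pi_N([0,\theta])\ge v_0$. Then let $\theta\to0$, and finally $s\to0$. This gives $E\sum c_j^2\le1-v_0$, so $Ev\ge v_0$ by (14).

Thus $v=v_0$ almost surely, and (16) becomes
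$$\log E\prod_j\cosh(tc_j)=o(t^2).\tag{17}$$

**Step 3: comparing tails and variance.** By (12), (15), the uniform integrability of $\Xi_N$, and (17),
$$Ee^{t\langle u,Z\rangle}\le2e^{v_0t^2/2}\,E\prod_j\cosh(2Mtc_j)=e^{v_0t^2/2+o(t^2)},\tag{18}$$
uniformly in $u$.

By (i) and the tightness of $S/\hat\sigma$, the ratio $N\lambda_N/\hat\sigma^2$ is bounded. Pass to a subsequence on which it converges to some $\ell\ge0$. Then $|Z|$ has the law of $\sqrt\ell\,|G|$.

Average the left side of (18) over $u$ uniform on the unit sphere. The result depends only on the law of $|Z|$, so it equals $e^{\ell t^2/2}$. Therefore $\ell\le v_0$.

On the other hand, (7) gives
$$E|S|^2\ge d\,EV'+|T(q-p)|^2EI^2.\tag{19}$$
The left side, divided by $\hat\sigma^2$, tends to $d\ell\le dv_0$. Since $V'/\hat\sigma^2\ge\sum_{j\ge2}(c_j^N)^2$, Fatou's lemma gives $\liminf EV'/\hat\sigma^2\ge v_0$. As $q\ne p$, (19) forces $EI^2/\hat\sigma^2\to0$.

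It follows that
$$EV'/\hat\sigma^2=1-E(I+1)^2/\hat\sigma^2\to1.$$
Then (19) gives $\ell\ge1$, so $\ell=v_0=1$. By (14), $c_1=0$ almost surely, and hence $Ec_1^N\to0$.

Finally, $EV'\le\sigma^2\le\hat\sigma^2$ shows that $\sigma\sim\hat\sigma$. Therefore $\rho\le(\hat\sigma/\sigma)Ec_1^N\to0$, $\kappa\to0$ and $N\lambda_N/\sigma^2\to1$. ∎

## 6. The urn, and the proof of Theorem 3

### Exact formulas

Define
$$\Pi_{j,n}=\prod_{i=j}^{n-1}(1-\epsilon_i),\qquad H_n=\sum_{l=n}^{N-1}\Pi_{n,l},\qquad w_n=1+\delta_{n-1}H_n.$$
Thus $H_N=0$ and $H_n=1+(1-\epsilon_n)H_{n+1}$.

By (1), $E(O-Np)=H_0(\psi_0-p)$. So $\kappa=0$ if $\psi_0=p$, and otherwise $\kappa\sigma=H_0\|B_0\|_1/r_0$. In both cases $\kappa\sigma\le H_0$.

To compute $\sigma$ and $m_n$, we may replace $B_0$ by $\|B_0\|_1p$, so that $\psi_0=p$. Put $\zeta_n=\xi_n-\psi_{n-1}$. These are martingale differences, and (1) gives
$$\psi_n-p=\sum_{j\le n}\delta_{j-1}\Pi_{j,n}\zeta_j,\qquad O-Np=\sum_{n\le N}w_n\zeta_n.$$
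Since $\operatorname{Cov}\zeta_{n+1}+\operatorname{Cov}\psi_n=\Gamma$, induction gives $\operatorname{Cov}\zeta_{n+1}=h_n\Gamma$, where $h_n\in[0,1]$, $h_0=1$ and
$$1-h_{n+1}=(1-\epsilon_n)^2(1-h_n)+\delta_n^2h_n.\tag{20}$$
By (3) and orthogonality,
$$\sigma^2=\sum_{n=1}^Nh_{n-1}w_n^2,\qquad m_n=h_{n-1}w_n+z_{n-1},\tag{21}$$
where $z_n\Gamma=\operatorname{Cov}(\psi_n,O)$. Explicitly,
$$z_0=0,\qquad z_{n+1}=(1-\epsilon_n)z_n+\delta_nh_nw_{n+1}.\tag{22}$$
These formulas hold for all parameter sequences.

### The case $\epsilon<1$

We use the following averaging fact. Suppose that, for large $n$,
$$x_{n+1}=(1-\gamma_n)x_n+\gamma_ny_n,$$
with $\gamma_n\in[0,1]$, $n\gamma_n\to\infty$ and $y_n\sim yn^s$ for some $y>0$. Then $x_n\sim y_n$. Indeed, the error $e_n=|x_nn^{-s}-y|$ eventually satisfies $e_{n+1}\le(1-\gamma_n/2)e_n+o(\gamma_n)$, and $\sum\gamma_n=\infty$.

Apply this to (20), with $\gamma_n=\epsilon_n(2-\epsilon_n)+\delta_n^2\le1$. It gives
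$$h_n\sim\frac{\epsilon_n(2-\epsilon_n)}{\epsilon_n(2-\epsilon_n)+\delta_n^2}.$$

Fix $\theta>0$. For large $n$ and $l\ge(1+\theta)n$, we have $\Pi_{n,l}\le\exp(-l^{1-\epsilon}/C_\theta)$. These terms therefore contribute $o(1)$ to $\sum_{l\ge n}\Pi_{n,l}$. On the range $n\le l<(1+\theta)n$, the sum $\sum_l\epsilon_l\Pi_{n,l}$ telescopes to $1-o(1)$, and $\epsilon_l/\epsilon_n=1+O(\theta)+o(1)$.

Since $\theta$ is arbitrary, it follows that
$$w_n\le\bar w_n:=1+\delta_{n-1}\sum_{l\ge n}\Pi_{n,l}\sim1+\delta_n/\epsilon_n.$$
Moreover, for each $\theta$, we have $w_n/\bar w_n\to1$ as $n\to\infty$, uniformly in $N\ge(1+\theta)n$.

The sequence $\Lambda_n=h_{n-1}\bar w_n^2$ is asymptotic to a positive multiple of $n^\eta$. So (21) gives
$$\sigma^2\sim N\Lambda_N/(1+\eta),$$
which is asymptotic to $N\lambda_N$ for the stated $\lambda_N$.

Apply the averaging fact to (22) with $\bar w$ in place of $w$. This gives $z_n=O(\delta_nh_n\bar w_{n+1}/\epsilon_n)=O(n^\eta)$ for large $n$, uniformly in $N$. Hence $\max_nm_n=O(N^\eta)$. Also $H_0=O(1)$.

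Consequently $\rho+\kappa=O(N^{-(1-\eta)/2})$, while $L\ge\sigma/N\asymp N^{-(1-\eta)/2}$. Theorem 2 proves (a).

### The case $\epsilon=1$, $\delta>\frac12$

The summability assumption implies that $n^a\Pi_{0,n}$ has a finite positive limit. Hence $\Pi_{n,l}\asymp(n/l)^a$ for $1\le n\le l$, and the ratio tends to $1$ as $n\to\infty$, uniformly in $l$. For every $a'\le a$ with $0<a'<1$,
$$H_n\le Cn^{a'}N^{1-a'}\quad(n\ge1),\qquad H_0\le CN^{1-a'}.\tag{23}$$

Since $\sum\delta_n^2<\infty$, we have
$$1-h_n\le\sum_{j\le n}\delta_{j-1}^2\Pi_{j,n}^2\to0.$$
Cauchy–Schwarz gives $z_n\le\sigma\sqrt{1-h_n}$. For each fixed $n$, (22) gives $z_n=O(\max_jw_j)$. Thus condition (iii) of Theorem 1 holds whenever
$$\max_nw_n+H_0=o(\sigma).\tag{24}$$
Put $\bar\delta=\min(\delta,1)$. There are three subcases.

*Subcase 1: $a>\bar\delta-\frac12$.* Choose $a'$ with $\bar\delta-\frac12<a'<\min(a,\bar\delta)$. For $x\in(0,1)$ and $n=\lceil xN\rceil$,
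$$N^{\bar\delta-1}\delta_{n-1}H_n\to c\,1_{\{\delta\le1\}}J(x),\qquad J(x)=x^{a-\bar\delta}\int_x^1y^{-a}\,dy.$$
By (23), the left side is at most $Cx^{a'-\bar\delta}$, which is square integrable. Fubini's theorem gives
$$\int_0^1J^2=\frac2{(2a+1-2\bar\delta)(a+2-2\bar\delta)(3-2\bar\delta)},$$
and $\int_0^1J=1/a$ when $\bar\delta=1$.

Dominated convergence in (21) now shows that $\sigma^2/N\sim\lambda_N$ in the first three rows of the table. In particular $\sigma\asymp N^{3/2-\bar\delta}$. The left side of (24) is $O(N^{1-a'})=o(\sigma)$.

*Subcase 2: $\delta\le1$ and $a=\delta-\frac12$.* By (23), $\delta_{n-1}H_n\le CN^{1-a}n^{-1/2}$. Uniformly for $\log N\le n\le N/\log N$,
$$\delta_{n-1}H_n\sim\frac c{1-a}N^{1-a}n^{-1/2}.$$
The remaining $n$ contribute $O(N^{2-2a}\log\log N)$ to $\sigma^2$. Since $a\le\frac12$, we obtain
$$\sigma^2\sim\frac{c^2}{(1-a)^2}N^{2-2a}\log N.$$
The left side of (24) is $O(N^{1-a})=o(\sigma)$. This proves the last row, and hence (b).

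*Subcase 3: $a<\delta-\frac12$ and $a\le\frac12$.* Here $\sum n^{2(a-\delta)}<\infty$, so (21) and (23) give $\sigma=O(N^{1-a})$. Fix $n$ with $h_{n-1}>0$. Then $m_n\ge h_{n-1}w_n\asymp N^{1-a}$. Thus $\rho\not\to0$, and Theorem 1 excludes a chi-squared limit.

### The cases $\epsilon=1$, $\delta\le\frac12$, and $\epsilon>1$

In both cases $\liminf(1-h_n)>0$. In the first, (20) reads
$$1-h_{n+1}=(1-\gamma_n)(1-h_n)+\delta_n^2,\qquad \gamma_n=\epsilon_n(2-\epsilon_n)+\delta_n^2,$$
with $\liminf\delta_n^2/\gamma_n>0$ and $\sum\gamma_n=\infty$. In the second, (20) gives $1-h_n\ge\delta_0^2\Pi_{1,n}^2$, which is bounded away from zero.

For large $N$ and $N/2\le l<n\le N$, (1) and (3) give
$$P(n\in\tau_l)=\Pi_{l,n-1}\big[(1-\epsilon_{l-1})(1-h_{l-1})+\delta_{l-1}h_{l-1}\big]\ge C^{-1}.$$
Hence $\sigma\asymp N$. Since $\rho\ge\sigma/N$, Theorem 1 excludes a chi-squared limit. This completes (c).

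In these two cases, (19) and $V\le V'+I^2$ also give $E|S|^2\ge C^{-1}N^2$. As $S/N$ is bounded, it does not tend to zero in probability.

In all other cases, the estimates above give $(1+\kappa)\sigma=O(N^{1-\theta})$ for some $\theta>0$. The bounds (11) and (13) hold for every linearly reinforced sample. Together with the Borel–Cantelli lemma, they give $S/N\to0$ almost surely. This proves (d). ∎
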